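# Hereditary frequent hypercyclicity from Weyl's equidistribution criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart, Grivaux, Matheron and Menet proved that an operator whose unimodular eigenvectors are spanning for Lebesgue measure is hereditarily frequently hypercyclic, under extra assumptions on the type of the space or the regularity of the eigenvectors. We give a short elementary proof that needs none of these extra assumptions. This answers a question of theirs. We also give short proofs of their other three principal theorems on hereditary frequent hypercyclicity.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$, and write $\underline d$ and $\overline d$ for lower and upper density. For an operator $T$ on $X$, put $N(x,V)=\{n\in\mathbb N:T^nx\in V\}$.

The operator is *frequently hypercyclic* if some $x$ has $\underline d(N(x,V))>0$ for every nonempty open set $V$. With $\overline d$ in place of $\underline d$, it is *$\mathcal U$-frequently hypercyclic*. Following [BGMM], $T$ is *hereditarily frequently hypercyclic* if, given countably many sets $A_i\subset\mathbb N$ of positive lower density and nonempty open sets $V_i$, there is an $x$ with
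$$\underline d\big(A_i\cap N(x,V_i)\big)>0\qquad\text{for all }i.$$

### The previously known result

Let $X$ be a separable complex Banach space. "Null" refers to normalized Lebesgue measure $\lambda$ on the unit circle $\mathbb T$. Suppose there are countably many bounded maps $E_i:\mathbb T\to X$ with $TE_i(z)=zE_i(z)$ such that, for every null set $Z$, the vectors $E_i(z)$ with $z\notin Z$ span a dense subspace. Theorem 3.1 of [BGMM] says that $T$ is hereditarily frequently hypercyclic if either

* **(a)** $X$ has type 2, or
* **(b)** $X$ has type $p\in[1,2)$ and each $E_i$ is $\alpha_i$-Hölder for some $\alpha_i>1/p-1/2$.

The proof in [BGMM] is the only one I know. It takes an invariant Gaussian measure and passes to the natural extension. It then obtains countable Lebesgue spectrum from the Wick decomposition and spectral multiplicity theory, and applies Conze's pointwise ergodic theorem along subsequences. The authors ask whether (a) and (b) can be dropped, and say that this "seems out of reach for the moment" [BGMM, §§3.8 and 9.4].

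### What is new

For $Z\subset\mathbb T$, put $\mathcal E(Z)=\bigcup_{z\in\mathbb T\setminus Z}\ker(T-z)$.

**Theorem 1.** *Let $T$ be a bounded operator on a separable complex Banach space. If $\mathcal E(Z)$ spans a dense subspace for every null set $Z$, then $T$ is hereditarily frequently hypercyclic.*

This contains [BGMM, Theorem 3.1] and, to my knowledge, is new. **Section 2 is the entire proof.** Its only outside ingredient is Weyl's criterion [W]: a sequence in $\mathbb T^d$ is equidistributed if the averages of every nontrivial character along it tend to zero.

The simplification comes from the order of the quantifiers. The proof in [BGMM] finds one invariant measure that serves all families $(A_i)$. But the sets $A_i$ are given in advance, so we may choose eigenvalues adapted to them.

Two devices are borrowed. Replacing an eigenvector by an average of nearby ones with independent eigenvalues is due to Grivaux [G]. Restarting a sequence at its largest partial sum is F. Riesz's rising sun argument.

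I treat Theorem 3.1 as the main theorem of [BGMM]. The abstract of that paper announces three more results on hereditary frequent hypercyclicity, and we reprove them too.

**Theorem 2** ([BGMM, Theorem 2.1]). *An operator on a Polish topological vector space that satisfies the Frequent Hypercyclicity Criterion is hereditarily frequently hypercyclic.*

**Theorem 3** ([BGMM, Theorem 4.2]). *There are two frequently hypercyclic weighted shifts on $c_0$ whose direct sum is not $\mathcal U$-frequently hypercyclic.*

**Theorem 4** ([BGMM, Theorem 5.2]). *Let $1\le p<\infty$. There are a chaotic, frequently hypercyclic operator on complex $\ell_p$ and a set $A$ with $\underline d(A)>0$ such that no $x$ has $\underline d(A\cap N(x,V))>0$ for all nonempty open $V$.*

Our proofs of these three results dispense with, respectively, the lemma on infinitely many mutually separated sets, the characterization of frequently hypercyclic shifts, and the theory of C-type operators. The appendix recovers the almost-everywhere refinement [BGMM, Theorem 3.14]. We do not treat disjoint hypercyclicity.

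## 2. Proof of Theorem 1

Fix a nonempty countable family $\mathcal A$ of sets of positive lower density.

### 2.1. Perturbations that are small on average

Put
$$\|x\|_*=\sup_{N\ge1}\frac1N\sum_{n<N}\|T^nx\|\in[0,\infty].$$
This quantity is subadditive, and $\|x\|\le\|x\|_*$. The next lemma and its proof also apply when $\|\cdot\|$ is a complete F-norm on a separable space.

**Lemma.** *Let $Y\subset X$ be nonempty. Suppose that for every $x\in Y$, $A\in\mathcal A$, nonempty open $V$ and $\varepsilon>0$, there is $x'\in Y$ with*
$$\|x'-x\|_*\le\varepsilon\qquad\text{and}\qquad\underline d(A\cap N(x',V))>0.$$
*Then some $x\in X$ satisfies $\underline d(A\cap N(x,V))>0$ for all $A\in\mathcal A$ and all nonempty open $V$.*

*Proof.* List as $(A_k,v_k,r_k)_{k\ge1}$ all triples consisting of a member of $\mathcal A$, a point of a fixed countable dense set, and a positive rational. Recursively choose $x_k\in Y$ so that
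$$D_k=A_k\cap N(x_k,B(v_k,r_k))$$
has lower density $\delta_k>0$ and, for $k\ge2$,
$$\|x_k-x_{k-1}\|_*\le2^{-k}\min_{j<k}r_j\delta_j .$$
Then $(x_k)$ converges to some $x$. Passing to the limit in each finite average gives $\|x-x_j\|_*\le r_j\delta_j/2$.

By Markov's inequality, the set of $n$ with $\|T^n(x-x_j)\|\ge r_j$ has upper density at most $\delta_j/2$. For every other $n\in D_j$ we have $T^nx\in B(v_j,2r_j)$. So $A_j\cap N(x,B(v_j,2r_j))$ has lower density at least $\delta_j/2$. ∎

### 2.2. Generic eigenvalues

Let $A=\{n_0<n_1<\cdots\}\in\mathcal A$ and $f_N(z)=\frac1N\sum_{k<N}z^{n_k}$. We recall Weyl's proof that $f_N\to0$ almost everywhere. Since $\int|f_N|^2\,d\lambda=1/N$, the series $\sum_N|f_{N^2}|^2$ converges almost everywhere. Moreover, $|f_M-f_{N^2}|\le4/N$ when $N^2\le M<(N+1)^2$.

Let $W$ be the null set of those $z$ for which $f_N(z)\not\to0$ for some $A\in\mathcal A$. Call a finite tuple $(z_1,\dots,z_d)\in\mathbb T^d$ *generic* if
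$$z_1^{h_1}\cdots z_d^{h_d}\notin W\qquad\text{for all }h\in\mathbb Z^d\setminus\{0\}.$$
The empty tuple is generic. The entries of a generic tuple are distinct, because $1\in W$. We need two more facts.

**(G1)** *A generic tuple remains generic when we append any $z$ outside a certain null set.* Indeed, we exclude only the preimages of $W$ under countably many maps $z\mapsto cz^h$ with $c\in\mathbb T$ and $h\ne0$.

**(G2)** *For a generic tuple, $A\in\mathcal A$ and a nonempty open $O\subset\mathbb T^d$, the set $\{n\in A:(z_1^n,\dots,z_d^n)\in O\}$ has positive lower density.* Indeed, by Weyl's criterion its lower density is at least $\underline d(A)\,\lambda^{\otimes d}(O)$.

Let $Y$ be the set of finite sums $u_1+\dots+u_d$, including $0$, where $Tu_i=z_iu_i$ and $(z_1,\dots,z_d)$ is generic. We will apply the Lemma to $Y$.

### 2.3. Essential vectors

Call $v$ *essential* if $v\in\overline{\mathcal E(Z)}$ for every null set $Z$. Scalar multiples of essential vectors are essential. We claim that the essential vectors span a dense subspace.

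For each $U$ in a countable base of $X$, let
$$\Lambda(U)=\{z\in\mathbb T:\ker(T-z)\cap U\ne\emptyset\}.$$
Let $Z_0$ be the union of those $\Lambda(U)$ that are null, so $Z_0$ is null. If $v\in\mathcal E(Z_0)$ and $U$ is a basic neighbourhood of $v$, then $\Lambda(U)\not\subset Z_0$. Hence $\Lambda(U)$ is not null, and $U$ meets $\mathcal E(Z)$ for every null $Z$. Thus every vector of $\mathcal E(Z_0)$ is essential, and the hypothesis of the theorem gives the claim.

### 2.4. The perturbation

Let $x\in Y$, $A$, $V$ and $\varepsilon$ be as in the Lemma. Write $x=\sum_i a_i$, where $Ta_i=\zeta_ia_i$ and $(\zeta_i)$ is generic. Choose essential vectors $v_1,\dots,v_s$ with $x+v_1+\dots+v_s\in V$.

Let $m$ be a large integer. Using (G1), choose one at a time, for $1\le j\le s$ and $1\le l\le m$, vectors
$$u_{jl}\in\ker(T-z_{jl}),\qquad\|u_{jl}-v_j\|<1/m,$$
so that the combined tuple $((\zeta_i),(z_{jl}))$ is generic. Put
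$$y=\frac1m\sum_{j,l}u_{jl},\qquad c_j(n)=\frac1m\sum_lz_{jl}^n .$$
Then
$$\Big\|T^ny-\sum_jc_j(n)v_j\Big\|\le\frac sm\qquad(n\ge0).\tag{1}$$
Taking $n=0$ shows that $x+y\in V$ if $m$ is large.

Since the $z_{jl}$ are distinct, expanding the square gives $\frac1N\sum_{n<N}|c_j(n)|^2\to1/m$. By (1) and the Cauchy–Schwarz inequality, for large $m$ we also have
$$\limsup_{N\to\infty}\frac1N\sum_{n<N}\|T^ny\|\le\frac sm+\frac1{\sqrt m}\sum_j\|v_j\|<\varepsilon .$$
Fix an $m$ with both properties.

The sums $S_N=\sum_{n<N}(\|T^ny\|-\varepsilon)$ tend to $-\infty$, so they attain their maximum at some index $M\ge0$. The inequalities $S_{M+N}-S_M\le0$ say exactly that
$$\|T^My\|_*\le\varepsilon .$$

Set $x'=x+T^My$, which belongs to $Y$. Then
$$T^nx'=\sum_i\zeta_i^na_i+\frac1m\sum_{j,l}z_{jl}^n\,z_{jl}^M\,u_{jl}.$$
The right side is a continuous function on the torus, evaluated at $((\zeta_i^n),(z_{jl}^n))$. At the point $((1),(z_{jl}^{-M}))$ this function equals $x+y\in V$. So the preimage of $V$ is open and nonempty, and (G2) gives $\underline d(A\cap N(x',V))>0$.

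The Lemma now proves Theorem 1. ∎

**Remark.** If $\mathcal A=\{\mathbb N\}$, then $W=\{1\}$, and the proof works with "countable" in place of "null". So it also proves Grivaux's theorem [G]: $T$ is frequently hypercyclic if its eigenvectors are *perfectly spanning*, meaning that $\mathcal E(Z)$ spans a dense subspace for every countable $Z$.

## 3. Proof of Theorem 2

The Frequent Hypercyclicity Criterion provides a dense set $\mathcal D$ and a map $S:\mathcal D\to\mathcal D$ with $TS=I$ on $\mathcal D$, such that $\sum T^na$ and $\sum S^na$ converge unconditionally for each $a\in\mathcal D$. Write $a^{(k)}=T^ka$ and $a^{(-k)}=S^ka$ for $k\ge0$.

Fix a complete compatible F-norm bounded by $1$. We apply the Lemma to the set $Y$ of vectors with totally bounded orbit. Let $x\in Y$, $A$, $V$ and $\varepsilon$ be given, and choose a ball $B(v,2\eta)\subset V$ with $\eta\le\varepsilon/2$. Since $x\in Y$, there are a finite set $F\subset\mathcal D$ and vectors $v_n\in F$ with
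$$\|T^nx+v_n-v\|<\eta\qquad(n\ge0).$$

Let $\tau(R)$ be the supremum of the norms of all finite sums $\sum_{k\in K}a_k^{(k)}$ with $a_k\in F$ and $K\subset\{k\in\mathbb Z:|k|>R\}$. Grouping terms by the value of $a_k$ and the sign of $k$, unconditional convergence gives $\tau(R)\to0$.

Write $A=\{n_0<n_1<\cdots\}$. For an integer $L\ge1$, let $C=\{n_L,n_{2L},\dots\}$, a set of positive lower density. The series $y=\sum_{m\in C}S^mv_m$ converges, and for all $n$ and $R$,
$$\Big\|T^ny-\sum_{m\in C,\ |n-m|\le R}v_m^{(n-m)}\Big\|\le\tau(R).\tag{2}$$
For fixed $R$, the sum in (2) takes finitely many values. Hence $y\in Y$, and so $x+y\in Y$.

Fix $R$ with $\tau(R)<\eta$, and take $L>R$. For $n\in C$, (2) gives $\|T^ny-v_n\|<\eta$, so $T^n(x+y)\in V$.

If $\operatorname{dist}(n,C)>R$, then (2) gives $\|T^ny\|<\eta$. Since $n_{kL}-R\ge k(L-R)$, at most $(2R+1)N/(L-R)$ integers in $[0,N)$ lie within distance $R$ of $C$. Thus
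$$\|y\|_*\le\eta+\frac{2R+1}{L-R}\le\varepsilon$$
for large $L$, and the Lemma applies with $x'=x+y$. ∎

## 4. Proof of Theorem 3

We keep the idea of [BGMM] and [BR] of combining arithmetic progressions with geometrically spaced intervals. Here the weights are given by a formula and the vectors are written down directly.

For $q\ge1$ let $P_q$ be the set of positive multiples of $2^q$. For $k\in\mathbb N$ and $i\in\{0,1\}$, put
$$\psi(k)=\max_{q\ge1}\big(q-\operatorname{dist}(k,P_q)\big),\qquad G_i=\bigcup_{u\ge0,\ u\equiv i\ (2)}[4^u,4^{u+1}),$$
$$\rho_i(k)=\max\{1,\ \psi(k),\ \operatorname{dist}(k,\mathbb N\setminus G_i)\}.$$
Let $X_i$ be the space of sequences with $x_k/\rho_i(k)\to0$, normed by $\sup_k|x_k|/\rho_i(k)$. Let $T_i$ be the unweighted backward shift on $X_i$.

Division by $\rho_i$ identifies $T_i$ with the weighted shift on $c_0$ with weights $\rho_i(k)/\rho_i(k-1)$. These lie in $[1/2,2]$, because $\rho_i\ge1$ is 1-Lipschitz.

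**The sum is not $\mathcal U$-frequently hypercyclic.** Take $(x,x')\in X_0\oplus X_1$. Let
$$D=\{n:|x_n|>1\text{ and }|x_n'|>1\},$$
the set of its visits to the open set where both zeroth coordinates have modulus greater than $1$. Fix $t\ge2$. For all but finitely many $n\in D$, both $\rho_0(n)$ and $\rho_1(n)$ are at least $t$. Since $G_0\cap G_1=\emptyset$, this forces $\psi(n)\ge t$, so $\operatorname{dist}(n,P_q)<q$ for some $q\ge t$.

For each $q$, at most $4q2^{-q}N$ integers in $[0,N)$ have this property, because $j2^q-q\ge j2^{q-1}$ for $j\ge1$. Hence $\overline d(D)\le\sum_{q\ge t}4q2^{-q}$. Letting $t\to\infty$ gives $\overline d(D)=0$.

**Each $T_i$ is frequently hypercyclic.** Choose a dense sequence $(y^p)_{p\ge1}$ in $X_i$ with $y^p$ supported in $[0,p)$ and $|y_k^p|\le p$. Put $L_p=2^{2p^2}$, and let $z^p$ be the $L_p$-periodic sequence equal to $y^p$ on $[0,L_p)$. On the support of $z^p-y^p$ we have $\psi\ge2p^2-p\ge p^2$. Therefore
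$$|z_k^p-y_k^p|/\rho_i(k)\le1/p.\tag{3}$$

The progressions $U_p=\{i+2^p(2j+1):j\ge0\}$, $p\ge1$, are disjoint. Each $u\in U_p$ satisfies $u\ge p$ and $u\equiv i\pmod2$. Put $I_u=[2\cdot4^u,3\cdot4^u)$. Define $x_k=z^p_k$ for $k\in I_u$ with $u\in U_p$, and $x_k=0$ elsewhere.

If $k\in I_u$, $u\in U_p$ and $0\le n\le4^{u-1}$, then $k-n$ is at distance at least $4^{u-1}$ from $\mathbb N\setminus G_i$. Hence
$$|x_k|/\rho_i(k-n)\le u/4^{u-1}\le1/u.\tag{4}$$
Taking $n=0$ shows that $x\in X_i$.

Now let $n$ be a multiple of $L_p$ with $[n,n+p)\subset I_u$ for some $u\in U_p$. Consider coordinate $j$ of $T_i^nx-y^p$.

* If $n+j\in I_u$, it equals $z_j^p-y_j^p$, and (3) applies.
* Otherwise it equals $x_{n+j}$. If this is nonzero, then $n+j\in I_{u'}$ with $u'\ge u+2$. Then $n\le4^{u'-1}$, and (4) applies.

Thus $\|T_i^nx-y^p\|\le1/p$. For fixed $p$ these $n$ have positive lower density, since each $I_u$ with $u\in U_p$ contains $4^u/L_p+O_p(1)$ of them and $U_p$ has bounded gaps. So $x$ is a frequently hypercyclic vector. ∎

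## 5. Proof of Theorem 4

The set $A$ follows the idea of [BGMM, §5.2]. The operator is a nuclear perturbation of a diagonal operator, as in [DFGP], and we define it through its eigenvectors.

Fix a map $j:\{1,2,\dots\}\to\mathbb N$ with $j(n)<n$ that takes every value infinitely often. With $(e_n)$ the canonical basis of $\ell_p$, put
$$u_0=e_0,\qquad u_n=u_{j(n)}+2^{-n}e_n .$$
Then $\|u_n\|\le2$, and $u_0,\dots,u_k$ is a basis of $\operatorname{span}(e_0,\dots,e_k)$. The zeroth coordinate functional $f$ satisfies $f(u_n)=1$.

**The construction.** Start with $z_0=1$ and $L_0=1$. At step $k\ge1$, choose a root of unity $z_k\notin\{z_0,\dots,z_{k-1}\}$ with
$$|z_k-z_{j(k)}|\le4^{-k}/L_{k-1}.$$
Choose $J_k\ge1$ with $z_0^{J_k}=\dots=z_k^{J_k}=1$. There are finitely many $J_k$-periodic sets $F\subset\mathbb N$ of density at least $1/2$. Assign to them pairwise disjoint intervals $[N_F,kN_F)$, where $N_F\ge L_{k-1}$ is a multiple of $J_k$. Choose $L_k>L_{k-1}$ beyond all these intervals.

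Let $A$ agree with $F$ on each assigned interval, and contain all other integers. Then $\mathbb N$ is partitioned into singletons and blocks $[sJ_k,(s+1)J_k)$ with $s\ge1$, and $A$ contains at least half of each cell. The cell containing $N$ starts at or after $N/2$, so $\underline d(A)\ge1/4$.

Define $Tu_n=z_nu_n$. For $n\ge1$,
$$T^me_n=z_n^me_n+2^n\big(z_n^m-z_{j(n)}^m\big)u_{j(n)}.\tag{5}$$
The case $m=1$ shows that $T$ is a diagonal isometry plus an absolutely convergent series of rank-one operators. So $T$ extends boundedly to $\ell_p$. All finitely supported vectors are periodic.

**Frequent hypercyclicity and chaos.** Let $K$ be the closure of $\{u_n:n\ge0\}$. By continuity, each $u\in K$ satisfies $Tu=f(Tu)u$ and $|f(Tu)|=1$.

Every nonempty relatively open subset of $K$ contains infinitely many $u_n$. Each closed set $\{u\in K:f(Tu)=z\}$ contains at most one, so it is nowhere dense in $K$. By Baire's theorem, $K\cap\mathcal E(Z)$ is dense in $K$ for every countable $Z$. By the Remark in Section 2, $T$ is frequently hypercyclic. Since its periodic points are dense, it is chaotic.

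**Failure along $A$.** Let $x\in\ell_p$, and let $\pi_kx$ be its projection onto $\operatorname{span}(e_0,\dots,e_k)$. By (5), $|f(T^me_n)|\le2^{-n}$ when $n>k$ and $m\le L_k$. So for large $k$,
$$|f(T^mx)-f(T^m\pi_kx)|\le2^{-k}\|x\|<1\qquad(m\le L_k).$$
One of the two $J_k$-periodic sets
$$F_\pm=\{m:\pm\operatorname{Re}f(T^m\pi_kx)\le0\}$$
has density at least $1/2$. Put $V_\pm=\{\pm\operatorname{Re}f>1\}$. For that sign, $A\cap N(x,V_\pm)$ misses the interval $[N_F,kN_F)$ assigned to $F=F_\pm$ at step $k$. One sign occurs for infinitely many $k$, and for this sign $\underline d(A\cap N(x,V_\pm))=0$. ∎

This example shows that "null" cannot be replaced by "countable" in Theorem 1. A Hilbert space example showing this already appears in Zhao's preprint [Z, Theorem 21.22].

## Appendix. The Gaussian refinement

Under (a) or (b), [BGMM, Theorem 3.14] adds a statement about measures. It is not needed above, but it too can be proved without spectral theory.

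**Proposition.** *Under the hypotheses of [BGMM, Theorem 3.1] recalled in Section 1, there is a $T$-invariant Gaussian measure $\mu$ of full support such that $(X,\mu,T)$ is a factor of a Bernoulli shift, which has countable Lebesgue spectrum. If $\underline d(A)>0$ and $V$ is nonempty and open, then $\underline d(A\cap N(x,V))>0$ for $\mu$-almost every $x$.*

*Proof.* We may assume the fields $(E_i)_{i\in I}$ are Borel. In case (b) they are continuous. In case (a), we use [BM, Lemma 5.29], as [BGMM] does: the hypothesis of Theorem 1 yields a countable spanning family of bounded Borel eigenvector fields.

Let the coordinates $g_{i,n}$ of $\Omega=(\mathbb C^I)^{\mathbb Z}$ be independent standard complex Gaussian variables. Let $\sigma$ be the shift, so that $g_{i,n}\circ\sigma=g_{i,n+1}$. It has countable Lebesgue spectrum, since it permutes the nonconstant members of a product orthonormal basis in infinitely many infinite orbits.

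The isometries $\Gamma_i:L^2(\mathbb T)\to L^2(\Omega)$ given by $\Gamma_ih=\sum_n\hat h(n)g_{i,n}$ satisfy
$$\Gamma_i(zh)=(\Gamma_ih)\circ\sigma.\tag{6}$$
For a simple function $F=\sum_j\mathbf 1_{C_j}x_j$ with disjoint $C_j$, put $\Gamma_iF=\sum_j\Gamma_i(\mathbf 1_{C_j})x_j$. The coefficients are independent and symmetric. So type $p$, with $p=2$ in case (a), gives
$$\mathbb E\|\Gamma_iF\|^p\le C\sum_j\lambda(C_j)^{p/2}\|x_j\|^p .$$

In case (a), take simple functions $F_k\to E_i$ in $L^2(\mathbb T;X)$. In case (b), let $F_k$ be constant on each of the $2^k$ dyadic arcs, equal to a value of $E_i$ there. Then
$$\|\Gamma_i(F_{k+1}-F_k)\|_{L^p}=O\big(2^{k(1/p-1/2-\alpha_i)}\big).$$
In both cases $\Gamma_iF_k$ converges in $L^p(\Omega;X)$ to some $\xi_i$, and $x^*(\xi_i)=\Gamma_i(x^*\circ E_i)$ for all $x^*\in X^*$.

Choose $c_i>0$ with $\sum_ic_i(\mathbb E\|\xi_i\|+\|E_i\|_\infty)<\infty$, and let $\mu$ be the law of $\xi=\sum_ic_i\xi_i$. Testing against a countable separating family of functionals, (6) gives $T\xi=\xi\circ\sigma$ almost surely. So $\xi$ is a factor map.

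For $x^*\ne0$, the variable $x^*(\xi)$ is Gaussian with variance $\sum_ic_i^2\|x^*\circ E_i\|_2^2$, which is positive by the spanning hypothesis. The support of a centred Gaussian measure on a separable Banach space is a closed subspace [Bo]. By Hahn–Banach, $\mu$ has full support.

The last step is a classical approximation argument. Write $A=\{n_0<n_1<\cdots\}$ and $\varphi=\mathbf 1_V\circ\xi$. Choose a bounded $h$ depending on finitely many coordinates, with $\|\varphi-h\|_1<\varepsilon$. Splitting the indices $k$ into residue classes modulo a large integer splits $(h\circ\sigma^{n_k})_k$ into i.i.d. sequences. Hence its averages tend to $\mathbb Eh$ almost surely. By Birkhoff's theorem, almost surely
$$\limsup_{K\to\infty}\frac1K\sum_{k<K}|\varphi-h|\circ\sigma^{n_k}\le\frac{\varepsilon}{\underline d(A)} .$$
Letting $\varepsilon\to0$ gives $\frac1K\sum_{k<K}\mathbf 1_V(T^{n_k}\xi)\to\mu(V)>0$ almost surely, which proves the last assertion. ∎
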